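\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of nonuniqueness of weak solutions\\ to the Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

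\begin{document}
\maketitle

\begin{abstract}
Buckmaster and Vicol showed that every nonnegative smooth function of time is the kinetic energy of a weak solution of the 3D Navier-Stokes equations which is continuous with values in $H^\beta$ and has integrable vorticity. We give a short, self-contained proof. The iteration runs on a symmetric matrix potential for the velocity. The Reynolds stress is then given by an explicit formula, and no inverse divergence operator or Calder\'on-Zygmund estimate is needed. The same iteration also yields their theorem on vanishing viscosity limits.
\end{abstract}

\section{Introduction}

We study the incompressible Navier-Stokes system
\begin{equation}\label{eq:NSE}
\partial_t v+\Div(v\otimes v)+\nabla p-\nu\Delta v=0,\qquad \Div v=0,
\end{equation}
on $\T^3=\R^3/2\pi\Z^3$, with viscosity $\nu\in(0,1]$. The notion of solution is that of~\cite{BV19}.

\begin{definition}
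Let $I$ be a closed interval, possibly all of $\R$. A field $v\in C^0(I;L^2(\T^3))$, divergence free and of zero mean at each time, is a weak solution of \eqref{eq:NSE} if
\[
\int_I\int_{\T^3} v\cdot(\partial_t\varphi+\nu\Delta\varphi)+(v\otimes v):\nabla\varphi\;dx\,dt=0
\]
for all smooth divergence-free $\varphi$ whose time support is a compact subset of the interior of $I$.
\end{definition}

\subsection{Previous works}

Leray~\cite{Leray} constructed global weak solutions which obey the energy inequality. Without that inequality, Buckmaster and Vicol~\cite{BV19} showed that the kinetic energy can be prescribed at will. Their proof adds spatial intermittency and a temporal corrector to the convex integration method of Nash~\cite{Nash} and De Lellis-Sz\'ekelyhidi~\cite{DLS09,DLS13}.

The argument has since been streamlined. Buckmaster, Colombo and Vicol~\cite{BCV} replaced intermittent Beltrami waves by intermittent jets. Jets are used in~\cite[Section~7]{BVsurvey} for a shorter construction of a $C^0_tH^\beta_x$ solution whose energy grows, and in~\cite{CDS} to prescribe the energy. Burczak, Modena and Sz\'ekelyhidi~\cite{BMS}, building on~\cite{MSz,MSa}, use localized traveling flows and obtain smooth positive energy profiles in $C^0_t(L^2\cap W^{1,r})$ for $r<6/5$. These are the simplest proofs of results of this type that we know. In all of them the new stress is recovered from a vector-valued error by an inverse divergence operator, which has to be estimated on oscillating products. They also use a decorrelation inequality, an incompressibility corrector, and building blocks placed on disjoint tubes.

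Correctors which solve a heat equation were introduced by Miao and Ye~\cite{MY} for the MHD system. Cheskidov, Zeng and Zhang~\cite{CZZ} observed that one such corrector can replace the three temporal correctors of~\cite{MY}. This is the closest antecedent of the corrector used below.

Other recent results have different conclusions. Zhao~\cite{Zhao} constructs stationary $L^2$ solutions by means of a logarithmic gain. Nguyen and Wang~\cite{NW} reach $\nabla v\in C^0_tL^p_x$ for some $p>6/5$ with moving Hill vortices. Nonuniqueness in the Leray-Hopf class, where arbitrary energy profiles are impossible, is the subject of~\cite{HWY,HQSZ}. No result from any of these papers is used here.

\subsection{Main results}

The first statement is the main theorem of~\cite{BV19}, with Lipschitz profiles allowed in addition to smooth ones. We have not optimized the exponent.

\begin{theorem}[{\bf Prescribed kinetic energy}]\label{thm:energy}
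Let $\beta=10^{-8}$ and $\nu\in(0,1]$. For every Lipschitz function $e\colon[0,T]\to[0,\infty)$ there is a weak solution $v\in C^0(\R;H^\beta(\T^3))$ of \eqref{eq:NSE} such that $\curl v\in C^0(\R;L^1(\T^3))$ and
\[
\int_{\T^3}|v(x,t)|^2\,dx=e(t)\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

If $e(0)=0$ and $e\not\equiv0$, this is a nonzero solution with zero initial datum. The second theorem of~\cite{BV19} follows from the same iteration with a different starting point.

\begin{theorem}[{\bf Vanishing viscosity limit}]\label{thm:Euler}
Let $\alpha\in(0,1]$ and $\gamma=10^{-8}\alpha$. Let $u\in C^\alpha(\T^3\times[-2T,2T])$ be a weak solution of the Euler equations with zero mean. For all small $\nu>0$ there are weak solutions $v^{(\nu)}$ of \eqref{eq:NSE} on $[0,T]$ such that $v^{(\nu)}\to u$ in $C^0([0,T];H^\gamma(\T^3))$ as $\nu\to0$.
\end{theorem}

The proof is shortened by three choices.
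\begin{enumerate}
\item \emph{The unknown is a potential.} We write $v=\PP\Div S$, where $S$ is symmetric and $\PP$ is the Leray projector. The stress is then simply the trace-free part of $(\partial_t-\nu\Delta)S+v\otimes v$. The pressure and the inverse divergence disappear, and $\PP$ is estimated only in $L^2$-based spaces.
\item \emph{One scalar heat equation removes the whole oscillation error.} A jet $a\psi\xi$, with amplitude $a$, profile $\psi$ and direction $\xi$, produces the stress $a^2\psi^2\,\xi\otimes\xi$. We add $a^2G\,\xi\otimes\xi$ to the potential, where $(\partial_t-\nu\Delta)G=1-\psi^2$. The two contributions add up pointwise to $a^2\,\xi\otimes\xi$, and the remaining errors come from the product rule.
\item \emph{The $q$-th iterate aims at the energy $(e-2\delta_q)_+$.} This handles the zeros of $e$ without cutoffs or a separate argument. The squared amplitudes are explicit Lipschitz functions before smoothing, and the velocity is never mollified.
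\end{enumerate}
We have not found this scheme in the literature, but most of its ingredients are borrowed. The profiles are a variant of the jets of~\cite{BCV}, with the exponents of~\cite{BVsurvey}, and the use of a heat equation comes from~\cite{MY,CZZ}. Potentials for the perturbations appear in~\cite{DLS09} and, in symmetric tensor form, in~\cite{CP}. Keeping the iterates zero where the energy is small is an idea of~\cite{BV19}. Amplitudes built from the size of the stress and the energy gap are standard, see e.g.~\cite{BMS}. Giving each direction its own frequency, which spares us disjoint supports, goes back to~\cite{Nash}.

\section{Outline of the convex integration scheme}

We give $\T^3$ the normalized Lebesgue measure, which only multiplies $e$ by a constant, and we put $\LL=\partial_t-\nu\Delta$. The norms $\norm{\cdot}_{L^p}$ and $\norm{\cdot}_{H^s}$ are spatial norms, with a supremum over time unless a time is displayed. The norm $\norm{\cdot}_{C^N}$ involves all space-time derivatives of order at most $N$. Constants in $\les$ and $O(\cdot)$ are absolute unless we say otherwise. In particular they do not depend on $\nu$.

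Three standard facts are used. The projector $\PP$ commutes with derivatives and is a contraction on $H^s$. The space $H^2(\T^3)$ embeds in $L^\infty$. Finally, differentiating the Gaussian kernel gives
\begin{equation}\label{eq:heat}
\|\nabla^k e^{s\Delta}f\|_{L^1}\les s^{-k/2}\norm{f}_{L^1}\qquad(s>0,\ k=1,2).
\end{equation}

For each $q\geq0$ we construct a smooth field $S_q$ of symmetric $3\times3$ matrices on $\T^3\times I$. It determines a velocity and a stress by
\begin{equation}\label{eq:def}
v_q=\PP\Div S_q,\qquad R_q=\text{the trace-free part of }\ \LL S_q+v_q\otimes v_q .
\end{equation}
Then $v_q$ is divergence free with zero mean. Since $\PP\Div$ annihilates scalar functions times $\Id$,
\begin{equation}\label{eq:NSR}
\LL v_q+\PP\Div(v_q\otimes v_q)=\PP\Div R_q .
\end{equation}

\subsection{Parameters}

Let $e\colon I\to[0,\infty)$ be Lipschitz and let $\delta_0>0$. Choose an integer
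\begin{equation}\label{eq:lambda0}
\lambda_0\geq\max\{\lambda_*,\ \nu^{-1},\ \Lip e,\ \delta_0,\ 5\delta_0^{-1}\},
\end{equation}
where $\lambda_*\geq 2$ is a large absolute constant, and set
\[
b=2000,\qquad \lambda_{q+1}=\lambda_q^{b},\qquad \delta_{q+1}=\lambda_q^{-1}.
\]
Then $\delta_{q+1}\leq\delta_q/5$ and $\delta_q\leq\lambda_q$ for all $q\geq0$.

\subsection{Inductive estimates}

At level $q$ we require, for all $t\in I$,
\begin{align}
&\norm{S_q}_{C^4}\leq\lambda_q,\label{ind:C4}\\
&\norm{R_q}_{L^1}\leq\delta_q/30,\label{ind:R}\\
&\big|\,\norm{v_q(t)}_{L^2}^2-(e(t)-2\delta_q)_+\big|\leq\delta_q/30,\label{ind:e}\\
&S_q(\cdot,t)=0\quad\text{if }e(t)<\delta_q.\label{ind:zero}
\end{align}
By \eqref{ind:C4}, the field $v_q$ and its first space-time derivatives are $O(\lambda_q)$ in $H^2$. Hence
\begin{equation}\label{eq:C1}
\norm{v_q}_{C^1}\les\lambda_q,\qquad\norm{R_q}_{C^1}\les\lambda_q^2 .
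\end{equation}

\subsection{The main proposition and the limit}

\begin{proposition}\label{p:main}
There is an absolute constant $\lambda_*$ such that, under \eqref{eq:lambda0}, the following holds for every $q\geq0$. If $S_q$ satisfies \eqref{ind:C4}--\eqref{ind:zero}, then there is $S_{q+1}$ which satisfies \eqref{ind:C4}--\eqref{ind:zero} at level $q+1$, and
\begin{equation}\label{eq:increment}
\norm{v_{q+1}-v_q}_{L^2}\leq2\delta_q^{1/2}.
\end{equation}
\end{proposition}

The proof occupies Sections~\ref{sec:jets}--\ref{sec:energy}. Suppose that $S_0$ satisfies the inductive estimates, and apply the proposition repeatedly. For $0\leq\gamma\leq\beta$, interpolation between \eqref{eq:increment} and \eqref{eq:C1} gives
\begin{equation}\label{eq:interp}
\norm{v_{q+1}-v_q}_{H^\gamma}\les\varepsilon_q(\gamma):=\delta_q^{(1-\gamma)/2}\lambda_{q+1}^{2\gamma}.
\end{equation}
Since $2b^2\beta=0.08$, we have
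\begin{equation}\label{eq:sum}
\varepsilon_q(\gamma)=\lambda_{q-1}^{-(1-\gamma)/2+2b^2\gamma}\leq\lambda_{q-1}^{-1/3}\qquad(q\geq1).
\end{equation}
Thus $v_q$ converges in $C^0(I;H^\beta)$ to a field $v$. Uniformly in time, $v_q\otimes v_q\to v\otimes v$ and $R_q\to0$ in $L^1$. By \eqref{eq:NSR} the limit is a weak solution, and by \eqref{ind:e} it satisfies $\norm{v(t)}_{L^2}^2=e(t)$ for all $t\in I$.

\subsection{Proof of Theorem~\ref{thm:energy}}

Extend $e$ to a nonnegative Lipschitz function on $I=\R$ which vanishes outside $[-1,T+1]$. Take $\delta_0=1+\max e$, choose $\lambda_0$ as in \eqref{eq:lambda0}, and let $S_0=0$. The inductive estimates hold at level $0$, so we obtain a weak solution $v\in C^0(\R;H^\beta)$ with energy $e$.

It remains to treat the vorticity. Here constants may depend on $\nu$, $T$ and $e$. Put
\[
F_q=(R_{q+1}-v_{q+1}\otimes v_{q+1})-(R_q-v_q\otimes v_q).
\]
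By \eqref{ind:R}, \eqref{ind:e} and \eqref{eq:increment} we have $\norm{F_q}_{L^1}\les\delta_q^{1/2}$, and by \eqref{eq:C1} we have $\norm{\nabla F_q}_{L^1}\les\lambda_{q+1}^2$. Hence \eqref{eq:heat} gives
\[
\|\nabla^2e^{\nu s\Delta}F_q\|_{L^1}\les\min\big\{s^{-1}\delta_q^{1/2},\ s^{-1/2}\lambda_{q+1}^2\big\}\leq s^{-1+\beta/2}\,\varepsilon_q(\beta).
\]
By \eqref{eq:NSR}, $\LL\curl(v_{q+1}-v_q)=\curl\Div F_q$. By \eqref{ind:zero}, all these fields vanish for $t\notin[-1,T+1]$. Duhamel's formula therefore yields
\[
\norm{\curl(v_{q+1}-v_q)}_{L^1}\les\varepsilon_q(\beta)\int_0^{T+2}s^{-1+\beta/2}\,ds\les\varepsilon_q(\beta).
\]
This is summable by \eqref{eq:sum}, so $\curl v_q$ converges in $C^0(\R;L^1)$. \qed

\subsection{Proof of Theorem~\ref{thm:Euler}}

Here constants may depend on $u$ and $T$. For small $\nu$ set
\[
I=[0,T],\qquad\lambda_0=\lceil\nu^{-1}\rceil,\qquad\ell=\lambda_0^{-1/6},\qquad\delta_0=\ell^{\alpha/2}.
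\]
Let a subscript $\ell$ denote space-time mollification at scale $\ell$, so that $\partial_tu_\ell+\PP\Div(u\otimes u)_\ell=0$ on $I$. With $Z=\Delta^{-1}u_\ell(\cdot,0)$ define
\[
S_0(t)=\nabla Z+(\nabla Z)^{T}-\int_0^t(u\otimes u)_\ell(s)\,ds,\qquad e(t)=\norm{u_\ell(t)}_{L^2}^2+2\delta_0 .
\]
Then $v_0=u_\ell$, and $R_0$ is the trace-free part of $u_\ell\otimes u_\ell-(u\otimes u)_\ell-\nu\Delta S_0$. Using $\norm{\nabla Z}_{C^4}\les\norm{u_\ell}_{H^5}$ and $\nu\leq2\ell^6$, we find
\[
\norm{S_0}_{C^4}\les\ell^{-5},\qquad\norm{R_0}_{L^1}\les\ell^\alpha+\ell,\qquad\Lip e\les\ell^{-1}.
\]
So \eqref{eq:lambda0}, \eqref{ind:C4} and \eqref{ind:R} hold when $\nu$ is small. The left side of \eqref{ind:e} is zero, and \eqref{ind:zero} is vacuous. By \eqref{eq:interp} and \eqref{eq:sum}, the resulting weak solution $v^{(\nu)}$ satisfies
\[
\|v^{(\nu)}-u_\ell\|_{H^\gamma}\les\ell^{\alpha(1-\gamma)/4-12b\gamma}+\lambda_0^{-1/3}\les\ell^{\alpha/5}.
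\]
Since $\gamma<\alpha$, we also have $u_\ell\to u$ in $C^0(I;H^\gamma)$ as $\nu\to0$. \qed

\section{Intermittent jets and their potentials}\label{sec:jets}

In this section $(\xi,\eta,\zeta)$ is any orthonormal basis of $\R^3$ and $n\geq\nu^{-1}$ is a positive integer. We write $\partial_\xi=\xi\cdot\nabla$ and $\partial_\eta=\eta\cdot\nabla$.

\subsection{The profile and its corrector}

Fix once and for all a smooth function $\Phi$, supported in the unit ball of $\R^3$, with $\int_{\R^3}(\partial_2\Phi)^2=(2\pi)^3$. Define
\[
\phi_0(x)=n\,\Phi(n^5\xi\cdot x,\ n^7\eta\cdot x,\ n^7\zeta\cdot x),\qquad
\phi(x,t)=\sum_{z\in\frac{2\pi}{n}\Z^3}\phi_0(x-z-n^9t\,\xi),\qquad\psi=\partial_\eta\phi .
\]
The summands have disjoint supports. Thus $\phi$ describes $n^3$ needles in $\T^3$, of length $n^{-5}$ and width $n^{-7}$, which move along their axes at speed $n^9$. They fill a set of measure $O(n^{-16})$. A change of variables gives $\norm{\psi(t)}_{L^2}=1$ and, for derivatives of bounded order,
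\begin{equation}\label{eq:scaling}
\|\partial_\xi^{\,i}\nabla^j\partial_t^k\phi\|_{L^p}\les n^{1+5i+7j+14k-16/p}\qquad(1\leq p\leq\infty).
\end{equation}
In particular
\begin{equation}\label{eq:psi}
\norm{\psi}_{L^p}\les n^{8-16/p},\qquad\norm{\LL\phi}_{L^1}\les n^{-1}.
\end{equation}
The next lemma uses that the speed $n^9$ exceeds the amplitude $n^8$ of $\psi$.

\begin{lemma}\label{l:G}
There is a smooth real function $G$ on $\T^3\times\R$ with $\LL G=1-\psi^2$ such that both $f=\phi$ and $f=G$ satisfy
\begin{equation}\label{eq:small}
\norm{f}_{L^2}+\norm{\partial_\xi f}_{L^2}+\nu\norm{\nabla f}_{L^1}\les n^{-1},\qquad\norm{f}_{C^4}\les n^{72}.
\end{equation}
\end{lemma}

\begin{proof}
For $\phi$ this is contained in \eqref{eq:scaling}. The function $g=1-\psi^2$ is a $\frac{2\pi}{n}$-periodic traveling wave with zero mean, so
\[
g=\sum_{k\in n\Z^3\setminus\{0\}}g_k\,e^{ik\cdot(x-n^9t\xi)},\qquad|g_k|\leq\norm{g}_{L^1}\leq2 .
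\]
Moreover $\norm{g}_{L^2}\les n^8$ and $\norm{g}_{C^4}\les n^{72}$ by \eqref{eq:scaling}. Set
\[
G=\sum_{k\in n\Z^3\setminus\{0\}}\mu_k\,g_k\,e^{ik\cdot(x-n^9t\xi)},\qquad\mu_k=\frac1{\nu|k|^2-in^9\,k\cdot\xi}.
\]
Then $G$ is real and $\LL G=g$. The real and imaginary parts of the denominator give, respectively,
\[
\Big(\sum_k|\mu_k|^2\Big)^{1/2}\les\nu^{-1}n^{-2}\leq n^{-1},\qquad|k\cdot\xi|\,|\mu_k|\leq n^{-9}.
\]
By Plancherel's theorem, $\norm{G}_{L^2}\les\nu^{-1}n^{-2}$ and $\norm{\partial_\xi G}_{L^2}\leq n^{-9}\norm{g}_{L^2}\les n^{-1}$. By the Cauchy-Schwarz inequality, $\norm{DG}_{L^\infty}\les\norm{Dg}_{L^2}$ for every space-time derivative $D$, of any order. This gives the $C^4$ bound. Finally, with $\tau=\nu^{-1}n^{-2}$,
\[
G(t)=e^{\nu\tau\Delta}G(t-\tau)+\int_0^\tau e^{\nu s\Delta}g(t-s)\,ds ,
\]
and \eqref{eq:heat} yields $\nu\norm{\nabla G}_{L^1}\les\nu n\norm{G}_{L^1}+(\nu\tau)^{1/2}\les n^{-1}$.
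\end{proof}

\subsection{Modulated potentials}

\begin{lemma}\label{l:block}
Let $a$ be a smooth function on $\T^3\times I$, let $A=\norm{a}_{C^4}+\|a^2\|_{C^4}$, and define
\begin{equation}\label{eq:Sigma}
\Sigma=a\phi\,(\xi\otimes\eta+\eta\otimes\xi)+a^2G\,\xi\otimes\xi .
\end{equation}
Then $\norm{\Sigma}_{C^4}\les An^{72}$ and
\begin{align}
\norm{\PP\Div\Sigma-a\psi\xi}_{L^2}&\les A/n,\label{eq:block:v}\\
\norm{\LL\Sigma-a^2(1-\psi^2)\,\xi\otimes\xi}_{L^1}&\les A/n,\label{eq:block:R}\\
\sup_t\Big|\int_{\T^3}a^2(1-\psi^2)\,dx\Big|&\les A/n.\label{eq:block:e}
\end{align}
\end{lemma}

\begin{proof}
The $C^4$ bound is immediate from \eqref{eq:small}. The field $U=\partial_\eta(a\phi)\,\xi-\partial_\xi(a\phi)\,\eta$ is divergence free, so $\PP U=U$, and
\[
\Div\Sigma=U+2\partial_\xi(a\phi)\,\eta+\partial_\xi(a^2G)\,\xi .
\]
Since $\PP$ is a contraction on $L^2$, the left side of \eqref{eq:block:v} is at most
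\[
\norm{\phi\,\partial_\eta a}_{L^2}+3\norm{\partial_\xi(a\phi)}_{L^2}+\|\partial_\xi(a^2G)\|_{L^2},
\]
which is $O(A/n)$ by \eqref{eq:small}.

For \eqref{eq:block:R}, use the identity $\LL(cf)=c\,\LL f+f\,\LL c-2\nu\nabla c\cdot\nabla f$ with $(c,f)=(a,\phi)$ and $(c,f)=(a^2,G)$. In both cases the last two terms are $O(A/n)$ in $L^1$ by \eqref{eq:small}. So is $a\,\LL\phi$, by \eqref{eq:psi}. What remains is $a^2\LL G=a^2(1-\psi^2)$.

The last estimate is the usual averaging argument, cf.~\cite{MSz}. Divide $\T^3$ into cubes of side $2\pi/n$. On each cube $1-\psi^2$ has zero integral, so we may subtract from $a^2$ its value at the center. The difference is $O(A/n)$, and $\|1-\psi^2\|_{L^1}\leq2$.
\end{proof}

\section{The perturbation}\label{sec:pert}

We begin the proof of Proposition~\ref{p:main}. From now on $\lambda=\lambda_q$, so that $\delta_{q+1}=\lambda^{-1}$.

\subsection{The energy gap}

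The energy to be added at time $t$ is
\[
m(t)=(e(t)-2\delta_{q+1})_+-\norm{v_q(t)}_{L^2}^2 .
\]
We claim that
\begin{equation}\label{eq:gap}
12\norm{R_q(t)}_{L^1}\leq m(t)\leq3\delta_q\qquad\text{for all }t\in I.
\end{equation}
If $e(t)<\delta_q$, then $S_q$ vanishes at all nearby times by \eqref{ind:zero}. Thus $v_q(t)=0$, $R_q(t)=0$ and $m(t)=(e(t)-2\delta_{q+1})_+$, and \eqref{eq:gap} is clear. If $e(t)\geq\delta_q$, then by \eqref{ind:e} the number $m(t)$ is within $\delta_q/30$ of
\[
\min\{e(t),2\delta_q\}-2\delta_{q+1}\in\big[\tfrac35\delta_q,\,2\delta_q\big],
\]
and \eqref{eq:gap} follows from \eqref{ind:R}.

\subsection{The amplitudes}

Let $\xi_1,\dots,\xi_6$ be the unit vectors $(\mathbf e_k\pm\mathbf e_l)/\sqrt2$ with $1\leq k<l\leq3$, where $\mathbf e_1,\mathbf e_2,\mathbf e_3$ is the standard basis. To the vector $\xi_j=(\mathbf e_k\pm\mathbf e_l)/\sqrt2$ attach the linear form $c_j(M)=\pm M_{kl}-M_{ii}$, where $\{i,k,l\}=\{1,2,3\}$. Comparing entries, we see that every trace-free symmetric matrix $M$ satisfies
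\[
\sum_jc_j(M)\,\xi_j\otimes\xi_j=M,\qquad\sum_jc_j(M)=0,\qquad|c_j(M)|\leq2|M|,
\]
where $|M|$ is the Euclidean norm. Also $\sum_j\xi_j\otimes\xi_j=2\,\Id$. Define
\[
\rho=2|R_q|+\tfrac16m(t)-2\norm{R_q(t)}_{L^1},\qquad\rho_j=\rho-c_j(R_q).
\]
By \eqref{eq:gap} each $\rho_j$ is nonnegative, and
\begin{equation}\label{eq:rho}
\sum_j\rho_j\,\xi_j\otimes\xi_j=2\rho\,\Id-R_q,\qquad\sum_j\int_{\T^3}\rho_j\,dx=m(t).
\end{equation}
By \eqref{eq:lambda0}, \eqref{eq:C1} and \eqref{eq:gap}, the supremum and the space-time Lipschitz constant of $\rho_j$ are $O(\lambda^2)$. If $I\neq\R$, we extend $\rho_j$ to all times by using its value at the nearest point of $I$.

Let $a_j$ be the convolution of $\sqrt{\rho_j}$ with a standard nonnegative mollifier, supported in the space-time ball of radius $\lambda^{-4}$. Then $\norm{a_j}_{C^N}\les\lambda^{1+4N}$ for $N\leq4$. At each point, $a_j^2$ lies between the minimum and the maximum of $\rho_j$ over the ball of radius $\lambda^{-4}$ around that point. Hence
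\begin{equation}\label{eq:a}
\norm{a_j}_{L^\infty}\les\lambda,\qquad\norm{a_j}_{C^4}+\|a_j^2\|_{C^4}\les\lambda^{18},\qquad\|a_j^2-\rho_j\|_{L^\infty}\les\lambda^{-2}.
\end{equation}

\subsection{The new potential}

Complete each $\xi_j$ to an orthonormal basis. Let $\psi_j$ and $\Sigma_j$ be the profile and the potential \eqref{eq:Sigma} for this basis, the amplitude $a_j$, and the frequency
\[
n_j=\lambda^{20+j}.
\]
Note that $n_j\geq\nu^{-1}$, and that the errors in Lemma~\ref{l:block} are $O(\lambda^{18}/n_j)=O(\lambda^{-3})$. We set
\[
S_{q+1}=S_q+\sum_{j=1}^6\Sigma_j .
\]
Then $\norm{S_{q+1}}_{C^4}\les\lambda^{18+26\cdot72}=\lambda^{1890}$. Since $\lambda_{q+1}=\lambda^{2000}$, this proves \eqref{ind:C4} at level $q+1$ if $\lambda_*$ is large.

Next suppose that $e(t)<\delta_{q+1}$. As $\Lip e\leq\lambda$, at all times in $I$ within $\lambda^{-4}$ of $t$ we have $e<2\delta_{q+1}<\delta_q$. At those times $R_q=0$ and $m=0$, so $\rho_j=0$. Hence $a_j(\cdot,t)=0$ for all $j$. Also $S_q(\cdot,t)=0$, so \eqref{ind:zero} holds at level $q+1$.

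\subsection{Estimates for the velocity increment}

Let $w=v_{q+1}-v_q$ and $w_j=a_j\psi_j\xi_j$. By \eqref{eq:block:v}, \eqref{eq:psi} and \eqref{eq:a},
\[
\Big\|w-\sum_jw_j\Big\|_{L^2}\les\lambda^{-3},\qquad\norm{w_j}_{L^p}\les\lambda\,n_j^{8-16/p}.
\]
In particular $\norm{w_j}_{L^2}\les\lambda$ and $\norm{w}_{L^1}\les\lambda^{-3}$. Different directions interact weakly because their scales differ: for $i<j$,
\[
\norm{w_i\otimes w_j}_{L^1}\leq\norm{w_i}_{L^\infty}\norm{w_j}_{L^1}\les\lambda^2(n_i/n_j)^8\leq\lambda^{-6}.
\]
Together with $\norm{v_q}_{L^\infty}\les\lambda$, these bounds give
\begin{equation}\label{eq:quad}
\norm{v_q\otimes w}_{L^1}+\Big\|w\otimes w-\sum_ja_j^2\psi_j^2\,\xi_j\otimes\xi_j\Big\|_{L^1}\les\lambda^{-2}.
\end{equation}

\section{The Reynolds stress}

Write $X\approx Y$ if $\norm{X-Y}_{L^1}\les\lambda^{-2}$. By \eqref{eq:block:R} and \eqref{eq:quad},
\begin{align*}
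\LL S_{q+1}&\approx\LL S_q+\sum_ja_j^2(1-\psi_j^2)\,\xi_j\otimes\xi_j,\\
v_{q+1}\otimes v_{q+1}&\approx v_q\otimes v_q+\sum_ja_j^2\psi_j^2\,\xi_j\otimes\xi_j .
\end{align*}
When we add these relations the oscillating terms cancel. By \eqref{eq:a} and \eqref{eq:rho} we are left with
\[
\LL S_{q+1}+v_{q+1}\otimes v_{q+1}\approx\LL S_q+v_q\otimes v_q-R_q+2\rho\,\Id .
\]
By the definition \eqref{eq:def} of $R_q$, the right side has zero trace-free part. Hence $\norm{R_{q+1}}_{L^1}\les\lambda^{-2}$. Since $\delta_{q+1}=\lambda^{-1}$, this proves \eqref{ind:R} at level $q+1$ if $\lambda_*$ is large.

\section{The energy}\label{sec:energy}

Take the trace in \eqref{eq:quad} and integrate. Using \eqref{eq:block:e}, \eqref{eq:a} and \eqref{eq:rho}, we get
\[
\norm{w(t)}_{L^2}^2=\sum_j\int_{\T^3}a_j^2\,dx+O(\lambda^{-2})=m(t)+O(\lambda^{-2}).
\]
For large $\lambda_*$ this is at most $4\delta_q$ by \eqref{eq:gap}, which proves \eqref{eq:increment}. By \eqref{eq:quad} we also have $\int_{\T^3}v_q\cdot w\,dx=O(\lambda^{-2})$, so
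\[
\norm{v_{q+1}(t)}_{L^2}^2=\norm{v_q(t)}_{L^2}^2+m(t)+O(\lambda^{-2})=(e(t)-2\delta_{q+1})_++O(\lambda^{-2}).
\]
For large $\lambda_*$ this is \eqref{ind:e} at level $q+1$. All constants in Sections~\ref{sec:jets}--\ref{sec:energy} were absolute, so $\lambda_*$ is absolute as well. Proposition~\ref{p:main} is proved. \qed

\begin{remark}
The matrix $S_{q+1}(\cdot,t)$ depends only on $e$ and $S_q$ at times within $\lambda_q^{-4}$ of $t$. Take two profiles which agree on $[0,T/2]$, extend them in the same way to negative times, and use the same $\delta_0$ and the same large $\lambda_0$ for both. The two solutions then agree on $[0,T/4]$. As in~\cite{BV19}, this gives nonuniqueness among weak solutions whose energy is nonincreasing on $[0,T]$.
\end{remark}

\end{document}
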